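\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\hD}{\widehat D}
\newcommand{\wP}{\widetilde P}
\newcommand{\mt}{\widetilde M}

\title[Liouville measure and transverse pseudo-Anosov flows]
{Liouville measure and transverse pseudo-Anosov flows in atoroidal pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fenley proved that a transversely oriented $\R$-covered foliation with Gromov
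hyperbolic leaves has, in each atoroidal JSJ piece, a regulating transverse flow
which is a blow up of a one prong pseudo-Anosov flow and has dense periodic
orbits. We give a simpler proof. The stable and unstable laminations are found
among the geodesics near which the Liouville measures of the leaves are
unbounded. Their properties then follow from elementary compactness arguments.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the way in which the geometry of a foliation in a
$3$-manifold changes from leaf to leaf. For a fibration over the circle this is
described by the Nielsen-Thurston theory \cite{Th1,Bl-Ca}, which gives a
suspension flow that is pseudo-Anosov in each atoroidal piece. A much larger
class is that of the \emph{$\R$-covered} foliations, whose lift to the universal
cover has leaf space $\R$. The role of a suspension is then played by a
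\emph{regulating} transverse flow, one for which every lifted orbit meets every
lifted leaf.

Building on ideas of Thurston \cite{Th2}, Calegari \cite{Cal} and Fenley
\cite{Fe1} showed that a transversely oriented $\R$-covered foliation with
hyperbolic leaves in a closed atoroidal manifold has a regulating transverse
pseudo-Anosov flow. Fenley \cite{Fe2} later treated manifolds with a non trivial
JSJ decomposition. Our purpose is to give a simpler proof of his result.

\begin{theorem}[Main theorem, \cite{Fe2}]\label{main}
Suppose that $M$ is a closed $3$-manifold and $\cF$ is a transversely oriented,
$\R$-covered foliation of $M$ by Gromov hyperbolic surfaces. Every atoroidal
piece $P$ of the JSJ decomposition carries a flow $\Phi$ such that:
\begin{enumerate}
\item $\Phi$ is transverse to $\cF|_P$ and regulating for it;
\item $\Phi$ is a blow up of a one prong pseudo-Anosov flow;
\item the regular periodic orbits of $\Phi$ are dense in $P$.
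\end{enumerate}
\end{theorem}

If $P=M$, this is the earlier theorem of Calegari and Fenley, together with
Mosher's theorem \cite{Mos} that pseudo-Anosov flows in closed atoroidal
manifolds have dense periodic orbits. Like \cite{Fe2}, we regard that case as
known, and \emph{we assume from now on that $\partial P\neq\emptyset$}. The
closed case is not used in the proof. From foliation theory we import only the
leafwise hyperbolic metric, the universal circle and the good position of the
JSJ surfaces. These are stated in section \ref{sec.back}. As in \cite{Fe2},
flows and transversality are understood in the topological sense.

\subsection{Ideas of the proof of the main theorem}

The proof in \cite{Fe2} takes limits of distorted ideal quadrilaterals and gets
laminations which a priori are only immersed. To keep them away from
$\partial P$ it doubles $P$, symmetrizes the quadrilaterals, and then moves them
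back to $M$. Embeddedness, the complementary regions and the dynamics of the
collapsed flow rest on sections 5 to 7 of \cite{Fe1}. Density of periodic orbits
is obtained by Dehn surgery and Mosher's theorem. None of these steps is needed
below.

The universal circle identifies the spaces of geodesics of all the lifted
leaves. This one space therefore carries a family $m_t$ of Liouville measures,
indexed by the leaf space. We look at the geodesics near which $m_t$ is
unbounded as $t\to+\infty$. Three observations drive the proof.

First, such geodesics exist inside $P$. Two boundary components of $\wP$ move
apart, because $P$ has no essential annulus. The resulting mass cannot escape to
the boundary, because a certain continuous function on a boundary torus is
bounded.

Second, one of these geodesics crosses none of the others. We find it by
looking at a growing set of geodesics at the \emph{last} time that it has mass
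$\epsilon$. This gives an embedded lamination at once.

Third, two geodesics separated by a leaf of this lamination get arbitrarily far
apart, by the very definition of the lamination. This one property yields the
dynamics on the circle, the transversality of the two laminations, the
hyperbolicity of the flow and the density of periodic orbits.

Several ingredients are borrowed. Detecting laminations by distorted
quadrilaterals, and playing crossing quadrilaterals against each other, goes
back to Thurston, Calegari and Fenley. Liouville measure is used as in
\cite{Bo}. The absence of a global fixed point in Lemma \ref{torus} is observed
in \cite{Fe2}. Lemmas \ref{gaps} and \ref{side}, Proposition \ref{dual} and the
collapse follow the pattern of \cite{Bl-Ca} and have counterparts in
\cite{Fe1,Fe2}. The stopping time arguments are of a kind familiar from
expansive dynamics \cite{Ma}, and the averaging in Proposition \ref{down} is the
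usual way to make a cross section \cite{Sch}.

\section{The universal circle and Liouville measure}\label{sec.back}

Denote the leaves of the lift of $\cF$ to the universal cover $\mt$ by $L_t$,
$t\in\R$. We call them \emph{levels}, and reserve the word leaf for laminations.
By Candel's theorem \cite{Cand} there is a continuous leafwise metric on $M$
making each $L_t$ a hyperbolic plane. The circles at infinity of the levels form
an annulus. By \cite{Cal,Fe1} this annulus is a product $\cU\times\R$, in which
$\cU\times\{t\}$ is the circle at infinity of $L_t$ and $\pi_1(M)$ acts
diagonally. The circle $\cU$ is the \emph{universal circle}.

A \emph{geodesic} $\ell$ is an unordered pair of distinct points of $\cU$. It has
a realization $\ell_t\subset L_t$, which depends continuously on $\ell$ and $t$.
The plane $\bigcup_t\ell_t$ is the \emph{wall} of $\ell$. Whether two geodesics
cross does not depend on $t$. We write $d_t$ for distance in $L_t$.

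A \emph{band} $B=I\times J$ is the set of geodesics joining two disjoint, non
degenerate, closed arcs $I,J\subset\cU$. Its \emph{corners} are the endpoints of
$I$ and $J$. The closures of the two complementary arcs define the \emph{dual}
band $B^*$, and the geodesics spanning these two arcs are the \emph{sides} of
$B$. The \emph{center} of $B$ in $L_t$ is the point where the diagonals of the
four corners cross.

Let $m_t$ be the Liouville measure of $L_t$, which is $dx\,dy/(x-y)^2$ in the
upper half plane. If the sides of $B$ are at distance $d$ in $L_t$, then
\begin{equation}\label{cross}
m_t(B)=\log\cosh^2(d/2),\qquad m_t(B^*)=\log\coth^2(d/2).
\end{equation}
So $m_t(B)$ is large exactly when $m_t(B^*)$ is small. It is continuous in $t$
and in the corners, and $m_{gt}(gB)=m_t(B)$ for $g\in\pi_1(M)$.

\subsection{The JSJ decomposition}

The tori and Klein bottles of the JSJ decomposition can be isotoped so that all
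their lifts are walls (\cite{FP}, Proposition 4.4 and the discussion there). As
in \cite{Fe2}, we always put them in this position. Fix a lift $\wP$ of $P$, with
stabilizer $G$. The group $G$ is torsion free. It acts freely, properly and
cocompactly on $\wP$, and it preserves the orientation of $\R$. Since $P$ is
atoroidal and not Seifert fibered, standard JSJ theory \cite{Ja-Sh} gives:
\begin{itemize}
\item[(T)] every subgroup $\Z^2$ of $G$ preserves a component of $\partial\wP$;
\item[(A)] no non trivial element of $G$ preserves two components of
$\partial\wP$.
\end{itemize}

The surface $P_t=\wP\cap L_t$ is the convex hull of a closed set $K\subset\cU$
which does not depend on $t$. It is bounded by the \emph{boundary geodesics},
whose walls are locally finite. By cocompactness there are at least two of them,
and no two share an endpoint. A boundary geodesic $c$ divides $\cU$ into a closed
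\emph{outer} arc $O_c$, whose interior misses $K$, and an open \emph{inner} arc
$I_c$.

To \emph{recenter} at a sequence of points of $\wP$ means the following. We pass
to a subsequence and apply elements of $G$, to the points and to all objects
attached to them, so that the points converge in a fixed compact subset of
$\wP$. Their levels then converge, and we may assume that geodesics passing at
bounded distance from them converge too.

\begin{lemma}\label{torus}
Let $c$ be a boundary geodesic.
\begin{enumerate}
\item Every subgroup $A\cong\Z^2$ of $G$ preserving $c$ has an element which acts
freely on $I_c$. Hence the endpoints of $c$ are the only points of $K$ with
finite $A$-orbit.
\item For every compact arc $J\subset I_c$ the function
$t\mapsto m_t(O_c\times J)$ is bounded. For some $J$ it is also bounded away
from zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to index two, assume that $A$ fixes the endpoints of $c$. Orthogonal
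projection identifies $I_c\times\R$ with the wall of $c$, where $A$ acts properly
and cocompactly. Since $\Z^2$ cannot act properly on a line, $A$ has no global
fixed point in $I_c$. If two commuting increasing homeomorphisms of an open arc
both have fixed points, then they have a common one: iterate a fixed point of
the first under the second or its inverse, and take the limit. So one of two
generators of $A$, say $a$, acts freely on $I_c$.

The function $(x,t)\mapsto m_t(O_c\times[x,ax])$ on $I_c\times\R$ is continuous,
positive and $A$-invariant. It therefore lies between two positive constants.
Finitely many arcs $[x,ax]$ cover any compact $J$.
\end{proof}

\section{The stable and unstable laminations}

Let $\Lambda^s$ be the set of geodesics $\ell$ for which there are bands $B_n$,
with corners in $K$, such that
\[
B_n\to\{\ell\}\qquad\text{and}\qquad \sup_{t\geq0}m_t(B_n)\to\infty .
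\]
The suprema may be infinite. Define $\Lambda^u$ in the same way using $t\le0$.
Every statement below about stable objects has an unstable version, obtained by
reversing $t$.

The set $\Lambda^s$ is closed and its members have endpoints in $K$. It is
$G$-invariant, because $m_t(B_n)\to0$ uniformly on compact intervals of $t$, so
that the choice of the level $0$ is irrelevant. Directly from the definition,
\begin{equation}\label{key}
\text{if the interior of a band $B$ meets $\Lambda^s$, then }\
\sup_{t\ge0}m_t(B)=\infty .
\end{equation}
By \eqref{cross}, the distance between the sides of such a band is unbounded for
$t\geq0$.

\begin{proposition}\label{exist}
The set $\Lambda^s$ is not empty, and none of its members has an endpoint in
common with a boundary geodesic.
\end{proposition}

\begin{proof}
Let $c\neq c'$ be boundary geodesics. Suppose that $d_{t_n}(c,c')$ is bounded for
some $t_n\to+\infty$, and recenter at the closest points by elements $g_n$. By
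local finiteness we may assume that $g_nc$ and $g_nc'$ are constant. Then $g_n$
is constant by (A), which is absurd since $g_nt_n$ converges. So the band
$B=I\times J$ with sides $c,c'$ has $m_t(B)\to\infty$ as $t\to+\infty$.

Cut $I$ and $J$ at finitely many points of $K$ into arcs, each of which has
diameter less than $1/n$ or is an outer arc. This cuts $B$ into finitely many
bands. Those having an outer arc as a factor have bounded measure, by Lemma
\ref{torus}. So one of the small bands has unbounded measure. Any limit of these
small bands as $n\to\infty$ lies in $\Lambda^s$.

Now let $c$ be any boundary geodesic, and choose $J$ with $m_t(O_c\times J)$
bounded away from zero. Bands with corners in $K$ which converge to $c$ are
eventually contained in $(O_c\times J)^*$, which has bounded measure. Hence
$c\notin\Lambda^s$. If a member of $\Lambda^s$ shared just one endpoint with $c$,
its iterates under an element acting freely on $I_c$ would accumulate on $c$.
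This is impossible since $\Lambda^s$ is closed.
\end{proof}

\begin{proposition}\label{simple}
Some member of $\Lambda^s$ crosses no member of $\Lambda^s$.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$. By Proposition \ref{exist} there are bands $B_n$ with corners
in $K$, and $t_n\geq0$, such that $m_0(B_n)\to0$ and $m_{t_n}(B_n)\to\infty$. Let
$\tau_n$ be the last time before $t_n$ at which $B_n$ has measure $\epsilon$.
Recenter at the center of $B_n$ in $L_{\tau_n}$. Now $\tau_n$ converges to some
$\tau$, and $B_n$ converges to a band $B^\epsilon$ with
$m_\tau(B^\epsilon)=\epsilon$. Since $m_{t_n}(B_n)\to\infty$ we have
$t_n\to+\infty$. By the choice of $\tau_n$,
\[
m_t(B^\epsilon)\geq\epsilon\quad\text{for all }t\geq\tau .
\]
So $m_t((B^\epsilon)^*)$ is bounded for $t\geq0$. By \eqref{key}, the interior of
$(B^\epsilon)^*$ misses $\Lambda^s$.

The centers of the bands $B^\epsilon$, at the levels where they were found, lie
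in a fixed compact set. So along a sequence $\epsilon\to0$ these bands shrink to
a geodesic $\ell$. Choosing for each $\epsilon$ a band $B_n$ with $n$ large shows
that $\ell\in\Lambda^s$. A geodesic which crosses $\ell$ lies in the interior of
$(B^\epsilon)^*$ for small $\epsilon$, so it is not in $\Lambda^s$.
\end{proof}

The geodesics given by Proposition \ref{simple} form a closed invariant set. Let
$\lambda^s$ be a minimal non empty closed invariant subset of it. One exists
because a compact set of geodesics meets every orbit. Choose $\lambda^u\subset
\Lambda^u$ in the same way. These are the \emph{stable} and \emph{unstable
laminations}. Each is realized as a geodesic lamination in the interior of every
$P_t$.

\subsection{Complementary regions}

A \emph{gap} of $\lambda^s$ is the closure of a complementary region in $P_t$. It
is the convex hull of its ideal points, which do not depend on $t$. A
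\emph{crown} is a gap bounded by a boundary geodesic $c$ and by a bi-infinite
chain of consecutively asymptotic leaves, which tends to the two ends of $c$. Its
\emph{vertices} are the endpoints of these leaves.

\begin{lemma}\label{gaps}
No leaf of $\lambda^s$ is isolated. There are finitely many orbits of gaps. Each
gap is a finite ideal polygon or a crown, and each boundary geodesic lies on a
crown. The elements fixing all vertices of a gap form an infinite cyclic group,
with a generator $\gamma$ such that $\gamma t>t$ for all $t$.
\end{lemma}

\begin{proof}
First, \emph{the stabilizer of a leaf is never cocompact on its wall}. Otherwise
the quotient would be a closed foliated surface, so the stabilizer would contain
$\Z^2$. By (T) and Lemma \ref{torus} the leaf would be a boundary geodesic,
contrary to Proposition \ref{exist}. If some leaf were isolated, $\lambda^s$
would be a single discrete orbit by minimality, and this stabilizer would be
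cocompact. So no leaf is isolated.

Consider a sequence of data $(\Pi,\ell,v,t)$, where $\Pi$ is a gap,
$\ell\in\lambda^s$ is an oriented side of $\Pi$, and $v$ is a third ideal point of
$\Pi$. Recenter at the centers of the triangles spanned by $\ell$ and $v$ in
$L_t$. The triangles converge, so they eventually overlap, and $\Pi$ is
eventually constant. So is $\ell$, since distinct sides of a gap cannot
accumulate on a geodesic. This proves two things. There are finitely many orbits
of pairs $(\Pi,\ell)$. And if $H$ is the stabilizer of such a pair and $V$ is the
set of the other ideal points of $\Pi$, then
\[
V\times\R=H(C\times T)\quad\text{for some compact }C\subset V,\ T\subset\R .
\]

The set $V$ is closed in one of the open arcs $I$ spanned by $\ell$. Identify
$I\times\R$ with the wall of $\ell$ by orthogonal projection. Suppose that $V$
accumulates at both ends of $I$, and pick $w\in V$ with $w>\max C$. Given
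$(x,t)\in I\times\R$, let $v$ be the largest point of $V$ with $v\le x$. An
element of $H$ moving $(v,t)$ into $C\times T$ moves $(x,t)$ into
$[\min C,w]\times T$. So $H$ is cocompact on the wall, a contradiction.

Therefore $V$ has a least or a greatest point $v$. The group $H$ acts freely,
properly and cocompactly on the line $\{v\}\times\R$. Thus
$H=\langle\gamma\rangle$ with $\gamma t>t$ for all $t$. Only finitely many
$H$-translates of $T$ contain $0$, so $V$ is compact. It follows that $\ell$ has
an adjacent side at each end. These sides are leaves, by Proposition \ref{exist},
and they have the same stabilizer $H$. Continuing, we get a chain of sides. If it
closes up, $\Pi$ is a finite polygon.

Otherwise some $f\in G$ shifts the chain, since there are finitely many orbits of
oriented sides. It normalizes $H$ and preserves the orientation of $\R$, so
$\langle f,\gamma\rangle\cong\Z^2$. By (T) this group preserves a boundary
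geodesic $c$. It fixes the limit points of the chain, so these are the endpoints
of $c$ by Lemma \ref{torus}. Hence $\Pi$ is a crown.

Finally, a boundary geodesic is not in the closed set $\lambda^s$, so it lies on
a gap. This gap has a side in $\lambda^s$, so it is a crown.
\end{proof}

\begin{lemma}\label{fan}
At most two leaves of $\lambda^s$ share an endpoint.
\end{lemma}

\begin{proof}
If three leaves share an endpoint, then all leaves near the middle one have that
endpoint too. By minimality, every leaf then has a neighborhood in $\lambda^s$
whose members have a common endpoint. Let $\ell$ be a side of a gap, $v$ an
endpoint of $\ell$, and $\ell'$ the other side at $v$. Recenter, by elements
$g_n$, at points of $\ell_0$ tending to $v$. Then $g_n\ell$ and $g_n\ell'$
converge to the same leaf, so they eventually lie in one such neighborhood. Its
common endpoint must be $g_nv$. Hence all leaves near $\ell$ end at $v$. The same
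holds for the other endpoint of $\ell$, so $\ell$ is isolated. This contradicts
Lemma \ref{gaps}.
\end{proof}

\begin{lemma}\label{side}
Suppose that $\gamma\in G$ fixes both endpoints of $\ell\in\lambda^s$, and that
$\gamma t>t$ for all $t$. Let $I$ be an open arc spanned by $\ell$, and suppose
that leaves accumulate on $\ell$ from the side of $I$. Then there is $z\in I$ with
$\gamma^{-n}x\to z$ as $n\to+\infty$, for every $x\in I$. For $\lambda^u$ the same
holds with $\gamma^{n}$ in place of $\gamma^{-n}$.
\end{lemma}

\begin{proof}
By Lemma \ref{fan}, a leaf $\ell'$ close to $\ell$ on this side spans a compact
arc $J\subset I$, and such arcs exhaust $I$. If $\ell'$ is close enough then $J$
and $\gamma^{-1}J$ overlap. Leaves do not cross, so one of these arcs contains
the other. By \eqref{key}, the numbers
\[
d_t(\ell,\gamma^{-n}\ell')=d_{\gamma^nt}(\ell,\ell'),\qquad n\geq0,\quad
0\le t\le\gamma(0),
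\]
are unbounded. This forces $\gamma^{-1}J\subset J$, and it forces
$\bigcap_n\gamma^{-n}J$ to be a single point.
\end{proof}

\begin{proposition}\label{dual}
The laminations $\lambda^s,\lambda^u$ have no common leaf, and every leaf of each
crosses a leaf of the other. Every gap $\Pi$ of one has a \emph{dual} gap $\Pi^*$
of the other, whose vertices alternate with those of $\Pi$. No vertex of $\Pi$ is
an endpoint of a leaf of the other lamination.
\end{proposition}

\begin{proof}
If they shared a leaf they would be equal, by minimality. The two halves of Lemma
\ref{side} would then contradict each other at a side of a gap. So an unstable
leaf which crosses no stable leaf is a diagonal of a stable gap. There are
countably many diagonals, while $\lambda^u$ is perfect and hence uncountable. So
some pair of leaves crosses. By minimality, every leaf crosses the other
lamination.

Let $\Pi$ be a stable gap, with consecutive vertices $v_i$, and let $\gamma$ be as
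in Lemma \ref{gaps}. By Lemma \ref{side}, $\gamma^{-1}$ attracts each open arc
$(v_i,v_{i+1})$ to a point $z_i$. Let $k$ be an unstable leaf crossing the side
$\{v_i,v_{i+1}\}$. Then $\gamma^{-n}k$ converges to an unstable leaf $k'$ joining
$z_i$ to another fixed point of $\gamma$.

By Lemma \ref{side}, $k'$ can be accumulated only from a side whose arc contains
exactly one fixed point of $\gamma$. As $k'$ is not isolated, its other endpoint
is $z_{i-1}$ or $z_{i+1}$. Its other arc contains at least three fixed points, so
on that side $k'$ bounds a gap $\Pi^*$. The element $\gamma$ fixes all vertices of
$\Pi^*$, and each leaf bounding $\Pi^*$ cuts off exactly one fixed point. So the
vertices of $\Pi^*$ are the points $z_j$.

Finally, take an unstable leaf just outside the side $\{z_{i-1},z_i\}$. Its
iterates under $\gamma$ cut off arbitrarily small neighborhoods of $v_i$. An
unstable leaf ending at $v_i$ would cross one of them.
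\end{proof}

\subsection{Expansion and contraction}

Call a leaf \emph{ordinary} if it is not a side of a gap. A \emph{stable class}
is a gap or an ordinary leaf of $\lambda^s$. Since no leaf is isolated, the stable
classes partition each $P_t$ into closed convex sets. The classes which meet a
compact geodesic segment form a closed interval in their natural order, unless
there is only one. All but countably many of them are ordinary leaves.

A \emph{stable segment} $\sigma$ is the part of a stable leaf between two
unstable leaves which cross it. Its length in $L_t$ is denoted by $|\sigma|_t$.
It is \emph{trivial} if it lies in a single unstable class.

\begin{lemma}\label{contract}
Let $\sigma$ be a stable segment.
\begin{enumerate}
\item If $\sigma$ is non trivial, then $|\sigma|_t\to\infty$ as $t\to-\infty$.
\item If $t_n\to+\infty$ then, along a subsequence, there are $g_n\in G$ such that
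$g_nt_n$ converges and $g_n\sigma$ converges to a trivial stable segment.
\end{enumerate}
\end{lemma}

\begin{proof}
A non trivial segment crosses uncountably many unstable leaves. By Lemma
\ref{fan}, the two leaves at its ends are the sides of a band whose interior
meets $\lambda^u$. So by \eqref{key} its length is unbounded for $t\le0$. By
Proposition \ref{dual} and cocompactness, there is $R$ such that every open arc
of length $R$ in a stable leaf, at any level, crosses an ordinary unstable leaf.
Stable segments of length at least $R$ are therefore non trivial.

We claim that there is $\delta>0$ such that, for all stable segments,
$|\sigma|_t\geq R$ implies $|\sigma|_\tau\geq\delta$ for all $\tau\le t$. If not,
there are $\sigma_n$ and $\tau_n<t_n$ with $|\sigma_n|_{\tau_n}\to0$, where $t_n$
is the first time after $\tau_n$ at which $\sigma_n$ has length $R$. Recenter at
an endpoint of $\sigma_n$ in $L_{t_n}$. The limit segment is non trivial, and
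$\tau_n\to-\infty$ because the limit has positive length at every level. So the
limit has length at most $R$ at all sufficiently low levels. This contradicts the
previous paragraph, and proves the claim.

Cutting $\sigma$ into stable segments of length at least $R$ in $L_t$, we get
\begin{equation}\label{mono}
|\sigma|_\tau\geq\delta\,\big\lfloor|\sigma|_t/2R\big\rfloor\qquad
\text{whenever }\tau\le t .
\end{equation}
This proves (1). It also bounds $|\sigma|_t$, for $t\geq0$, by a constant $b$. For
(2), recenter at an endpoint of $\sigma$ in $L_{t_n}$, so that $g_nt_n$ and
$g_n\sigma$ converge. The $g_n$ leave every finite subset of $G$, so properness
gives $g_n(0)\to-\infty$. Hence the limit segment has length at most $b$ at every
level. It is trivial by (1).
\end{proof}

\section{The flow in an atoroidal piece and its blow down}

\begin{definition}[\cite{Fe2}]
A continuous flow without fixed points in a closed $3$-manifold is a \emph{one
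prong pseudo-Anosov flow} if it preserves two topologically transverse singular
foliations by surfaces, called stable and unstable, with the following
properties. They intersect along the orbits. They are singular along the same
finitely many periodic orbits, with $p$-prong singularities, where $p=1$ is
allowed. Orbits in a stable leaf are forward asymptotic, and they diverge
backward in the intrinsic metric of the leaf. The reverse holds in unstable
leaves.
\end{definition}

Here two orbits are asymptotic if the points of one are joined to the other by
arcs in the leaf whose diameters tend to $0$. Divergence is measured in the
universal cover of the leaf. Near a periodic orbit such a flow is modeled, up to
reparametrization, on the suspension of a map of a $p$-prong disk which is linear
on its $2p$ quadrants. The \emph{blow up} \cite{Fr} replaces the center of the
disk by its circle of directions.

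\subsection{The orbit space}

Let $\cO$ be the set of pairs $o=(\xi,\eta)$ of a stable and an unstable class
which meet. This condition does not depend on the level. The \emph{fiber} of $o$
in $L_t$ is the intersection of $\xi$ and $\eta$ there. A dual pair of crowns is
called \emph{peripheral}.

The \emph{center} of a dual pair of finite polygons is the barycenter of its
fiber, and its \emph{prongs} are the rays from the center to the vertices of the
two polygons. The prongs of a peripheral pair are the perpendiculars from its
boundary geodesic to the vertices of the two crowns. In both cases stable and
unstable prongs alternate. A \emph{line} is an ordinary leaf or a prong.

By Proposition \ref{dual}, a class which meets a gap of the other lamination, and
is not its dual, cuts across exactly one spike of that gap. So the fiber of a non
dual pair $o=(\xi,\eta)$ is a point, a segment or a quadrilateral. It is met by
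exactly one line of $\xi$ and one line of $\eta$, and these cross at a point
$r_t(o)$. For a dual pair of finite polygons let $r_t(o)$ be the center. The
pattern in which lines cross does not depend on $t$.

A \emph{tile} $D$ is a compact convex polygon in $P_t$ with four sides on
alternately stable and unstable lines, one corner of which may be cut off by a
segment of $\partial P_t$. We require that no prong enter its interior at the
initial point of that prong. The same lines bound a tile $D_t$ at every level. A
line meeting the interior of $D$ joins the two sides of the other type, and cuts
$D$ into two tiles. Therefore the stable and unstable classes meeting $D$ form
closed intervals $X$ and $Y$, with $X\times Y\subset\cO$. A non peripheral $o$ lies
in $X\times Y$ exactly when $r_t(o)\in D_t$.

The lines of $\xi$ and $\eta$ divide a neighborhood of the fiber of $(\xi,\eta)$
into sectors. There are four sectors for a non dual pair, $2p$ for a dual pair of
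$p$-gons, and infinitely many for a peripheral pair. The part of the fiber in a
closed sector is compact. Two ordinary leaves passing just beyond it cut a tile
out of the sector, since centers are locally finite. We call these \emph{corner
tiles}. They can be taken arbitrarily close to that part of the fiber. One corner
tile from each sector gives a neighborhood of the fiber.

We now blow up the peripheral points. The classes of the other type which meet a
peripheral prong form a ray $[0,\infty)$, with the dual crown at $0$. The
stabilizer of the prong acts freely and properly on the curve traced by its foot
as $t$ varies, so it is infinite cyclic. By Lemma \ref{side} it acts freely on
$(0,\infty)$. So we can choose coordinates on all these rays in which $G$ acts by
linear maps. We take $\gamma^{-1}$ to multiply by $1/2$ along the stable prongs,
and by $2$ along the unstable prongs, where $\gamma$ is the generator given by
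Lemma \ref{gaps}. In each sector, replace the peripheral point by the arc of
directions in these coordinates. Consecutive arcs share the direction of the
prong between them. Call the resulting $G$-set $\hO$.

Each tile $D$ gives a disk $\hD\subset\hO$, namely $X\times Y$, possibly with one
corner blown up. Give $\hO$ the topology determined by these disks. The corner
tiles show that $\hO$ is a surface, with one boundary line for each boundary
geodesic. They also show that the stable and unstable classes define transverse
foliations of its interior, singular only at the dual pairs of $p$-gons, where
they have $p\ge3$ prongs.

Extend $r_t$ to $\partial\hO$ by sending the direction of a prong to its foot, and
an open arc of directions to the midpoint between the two feet. The map
$r(o,t)=r_t(o)$ from $\hO\times\R$ to $\wP$ is equivariant, though not continuous.
It satisfies $\hD=r_t^{-1}(D_t)$, and any finite set of lines cuts $\hD$ and $D_t$
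in the same pattern. We use it to build a homeomorphism.

\begin{proposition}\label{homeo}
There is a $G$-equivariant homeomorphism $h:\hO\times\R\to\wP$ which takes
$\hO\times\{t\}$ to $P_t$, and such that $d_t(h(o,t),r_t(o))$ is bounded.
\end{proposition}

\begin{proof}
A \emph{box} is a set $\bigcup_{t\in T}D_t$, where $D$ is a tile and $T$ is a
compact interval. Let $Z$ be the part of a fiber in one closed sector. If $gZ$
meets $Z$, then $g$ preserves a compact fiber or fixes the foot of a prong, so
$g=1$. Hence a small enough box over a corner tile is disjoint from its other
translates. By cocompactness, $\wP$ is covered by the translates of finitely many
such boxes $Q_1,\dots,Q_N$.

Cut $Q_i$ along the finitely many lines and levels which bound translates of the
$Q_j$ meeting $Q_i$. Discard each piece which is contained in a translate of some
$Q_j$ with $j<i$. The translates of the remaining pieces are boxes which cover
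$\wP$, are locally finite and have disjoint interiors. Call them \emph{bricks}.

The bricks are the $3$-cells of an invariant cell decomposition of $\wP$. The
$2$-cells are the two dimensional intersections of a brick with another brick or
with $\partial\wP$. The $1$-skeleton is the union of the edges of the bricks,
subdivided at their ends and crossings. By convexity of tiles, every closed cell
is homeomorphic, preserving levels, to the product of a disk of dimension at most
two with a point or an interval of $\R$.

Inside a brick, all cells are cut out by finitely many lines and levels. So the
preimages under $r$ of the open cells form an isomorphic invariant decomposition
of $\hO\times\R$, in which corresponding cells have the same shape and occupy the
same levels. It is locally finite, since $r$ takes each $\hD\times T$ into a
compact set.

The group $G$ is torsion free, so it permutes the cells freely. Define $h$ by
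induction on dimension, on one cell from each orbit, and extend it equivariantly.
At each step a level preserving homeomorphism is given between the boundaries of
two products as above. Coning from their centers extends it to a level preserving
homeomorphism of the products. Finally $h(o,t)$ and $r_t(o)$ lie in a common
brick, and there are finitely many orbits of bricks.
\end{proof}

From now on we identify $P$ with $(\hO\times\R)/G$. The curves $\{o\}\times\R$
project to an oriented one dimensional foliation of $P$. Such a foliation of a
compact manifold consists of the orbits of a continuous flow \cite{Wh}, which we
call $\Phi$. By construction $\Phi$ is transverse to $\cF|_P$ and regulating for
it. This is assertion (1) of Theorem \ref{main}.

\subsection{Blowing down the boundary}

\begin{proposition}\label{down}
The flow $\Phi$ is a blow up of a one prong pseudo-Anosov flow $\Phi_*$ in a closed
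manifold $P_*$, obtained from $P$ by collapsing each boundary component to a
circle.
\end{proposition}

\begin{proof}
Let $E$ be a boundary line of $\hO$. Its stabilizer $A$ is a torus or Klein bottle
group. The kernel $\langle\gamma\rangle$ of the action of $A$ on the prongs at $E$
is central, because $A$ preserves the orientation of $\R$. So there is an
epimorphism $\chi:A\to\Z$ with $\chi(\gamma)>0$. Its kernel $\langle\mu\rangle$ is
infinite cyclic and meets $\langle\gamma\rangle$ trivially. Hence $\mu$ shifts the
sequence of prongs by $2p$ places, for some $p\geq1$.

Using a partition of unity, choose a continuous function $\theta_0$ on
$\hO\times\R$ with $\theta_0(gy)=\theta_0(y)+\chi(g)$ for $g\in A$. Each orbit in
$E\times\R$ lies over one closed arc of directions. The product of this arc with
$\R$ is compact modulo $\gamma$, and there are finitely many $A$-orbits of arcs. So
for large $n$ the lifted flow satisfies $\theta_0\circ\Phi_n>\theta_0$ on
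$E\times\R$, and hence nearby. The average
\[
\theta=\frac1n\int_0^n\theta_0\circ\Phi_\tau\,d\tau
\]
has the same equivariance as $\theta_0$, and it increases strictly along orbits
near $E\times\R$.

Thus $(o,t)\mapsto(o,\theta(o,t))$ induces a map from a neighborhood of the surface
$(E\times\R)/A$ to the mapping torus of the generator of $A/\langle\mu\rangle$
acting on $\hO/\langle\mu\rangle$. It is a local homeomorphism, and it is a
homeomorphism between the compact boundary surfaces. So it is a homeomorphism
between neighborhoods of them. By our choice of coordinates, the mapping torus
near its boundary is the blow up of the linear $p$-prong model. Collapse the
circles $\theta=\mathrm{constant}$ to points, and do the same in every component
of $\partial P$. This gives $P_*$, a flow $\Phi_*$ whose blow up is $\Phi$, and the
two singular foliations. There are finitely many singular orbits, all periodic,
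by Lemma \ref{gaps}.

It remains to check the dynamics, which we do for stable leaves. Consider two
orbits $o=(\xi,\eta)$ and $o'=(\xi,\eta')$. If $\xi$ is a gap, it is enough to
compare each orbit with the central one. For a crown, we represent the central
orbit by the direction of the relevant prong. So we may assume that $\eta$ and
$\eta'$ cross a common leaf in $\xi$. They determine a non trivial stable segment
$\sigma$, and an arc $[o,o']$ in the stable foliation of $\hO$.

Let $t_n\to+\infty$ and apply Lemma \ref{contract}(2). The limit of $g_n\sigma$
lies in the fiber of a single point of $\cO$. So $g_n[o,o']$ is eventually
contained in arbitrarily small corner tiles at that point. If the point is not
peripheral, the diameter of $[o,o']\times\{t_n\}$ in $P$ tends to $0$. If it is
peripheral, these arcs approach $\partial P$ and lie over at most two sectors.
Keeping one end fixed, we slide them for a bounded time along the flow into a
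level set of $\theta$. Their diameters in $P_*$ then tend to $0$. Hence the two
orbits are forward asymptotic.

Now let $t\to-\infty$. By cocompactness, the parts of fibers in sectors have
bounded diameter. So Lemma \ref{contract}(1) and Proposition \ref{homeo} give
$d_t(h(o,t),h(o',t))\to\infty$. The distance in $\wP$ from $h(o,t)$ to the whole
orbit of $o'$ also tends to infinity. Otherwise, after recentering along some
sequence $t_n$, the points $g_no$ and $g_no'$ would converge in $\hO$ and $g_nt_n$
would converge, and this would bound $d_{t_n}(h(o,t_n),h(o',t_n))$. Small stable
plaques of $P_*$, cut along the collapsed orbits, lift to sets of bounded diameter
in $\wP$. Indeed, near a collapsed orbit each lies over at most two sectors and a
bounded range of $\theta$. So the two orbits diverge backward in their leaf in
$P_*$.
\end{proof}

\subsection{Density of the regular periodic orbits}

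\begin{proposition}\label{dense}
The regular periodic orbits of $\Phi$ are dense in $P$.
\end{proposition}

\begin{proof}
Every non empty open subset of $\hO$ contains a disk $\hD=X\times Y$ whose sides are
ordinary leaves $\ell_1,\ell_2\in\lambda^s$ and $k_1,k_2\in\lambda^u$. Such a disk
contains no singular or boundary point. It suffices to find a non trivial element
of $G$ with a fixed point in it.

By minimality some class in the interior of $X$ is a gap. Let $\gamma$ be its
generator. The leaves $\ell_1,\ell_2$ lie beyond two different sides of this gap,
and $k_1,k_2$ cross both of those sides. By Lemma \ref{side} there are distinct
points $z_1,z_2\in\cU$ such that $\gamma^{-n}\ell_i$ shrinks to $z_i$, while
$\gamma^{-n}k_1$ and $\gamma^{-n}k_2$ both converge to the unstable leaf
$k=\{z_1,z_2\}$.

By minimality again, there is $f\in G$ such that $fk$ crosses $\ell_1$ and $\ell_2$
strictly between $k_1$ and $k_2$. Put $g=f\gamma^{-n}$ with $n$ large. Then $gk_1$
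and $gk_2$ lie strictly between $k_1$ and $k_2$, while $\ell_1$ and $\ell_2$ both
separate $g\ell_1$ from $g\ell_2$. That is,
\[
gY\subsetneq Y\qquad\text{and}\qquad g^{-1}X\subset X .
\]
So $g\neq1$, and by the intermediate value theorem $g$ fixes a point of $X\times Y$.
The orbit over this point is periodic and regular.
\end{proof}

Propositions \ref{homeo}, \ref{down} and \ref{dense} together prove Theorem
\ref{main}.

\begin{thebibliography}{Bl-Ca}

\bibitem[Bl-Ca]{Bl-Ca} S. Bleiler and A. Casson, \emph{Automorphisms of surfaces
after Nielsen and Thurston}, Cambridge Univ. Press, 1988.

\bibitem[Bo]{Bo} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic
currents}, Invent. Math. \textbf{92} (1988) 139--162.

\bibitem[Cal]{Cal} D. Calegari, \emph{The geometry of $\R$-covered foliations},
Geom. Topol. \textbf{4} (2000) 457--515.

\bibitem[Cand]{Cand} A. Candel, \emph{Uniformization of surface laminations}, Ann.
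Sci. \'Ecole Norm. Sup. \textbf{26} (1993) 489--516.

\bibitem[Fe1]{Fe1} S. Fenley, \emph{Foliations, topology and geometry of
$3$-manifolds: $\R$-covered foliations and transverse pseudo-Anosov flows},
Comment. Math. Helv. \textbf{77} (2002) 415--490.

\bibitem[Fe2]{Fe2} S. Fenley, \emph{$\R$-covered foliations and transverse
pseudo-Anosov flows in atoroidal pieces}, Comment. Math. Helv. \textbf{98} (2023)
1--39. Our comparisons refer to arXiv:2101.10984.

\bibitem[FP]{FP} S. Fenley and R. Potrie, \emph{Minimality of the action on the
universal circle of uniform foliations}, Groups Geom. Dyn. \textbf{15} (2021)
1489--1521, arXiv:2001.05522.

\bibitem[Fr]{Fr} D. Fried, \emph{Transitive Anosov flows and pseudo-Anosov maps},
Topology \textbf{22} (1983) 299--303.

\bibitem[Ja-Sh]{Ja-Sh} W. Jaco and P. Shalen, \emph{Seifert fibered spaces in
$3$-manifolds}, Mem. Amer. Math. Soc. \textbf{220}, 1979.

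\bibitem[Ma]{Ma} R. Ma\~n\'e, \emph{Expansive homeomorphisms and topological
dimension}, Trans. Amer. Math. Soc. \textbf{252} (1979) 313--319.

\bibitem[Mos]{Mos} L. Mosher, \emph{Dynamical systems and the homology norm of a
$3$-manifold I. Efficient intersection of surfaces and flows}, Duke Math. J.
\textbf{65} (1992) 449--500.

\bibitem[Sch]{Sch} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math.
\textbf{66} (1957) 270--284.

\bibitem[Th1]{Th1} W. Thurston, \emph{On the geometry and dynamics of
diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988) 417--431.

\bibitem[Th2]{Th2} W. Thurston, \emph{Three-manifolds, foliations and circles, I},
arXiv:math/9712268.

\bibitem[Wh]{Wh} H. Whitney, \emph{Regular families of curves}, Ann. of Math.
\textbf{34} (1933) 244--270.

\end{thebibliography}
\end{document}
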